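\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title[Jacobi expansions associated with root systems]
{Transplantation and convergence of Jacobi expansions associated with root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expansions in the Jacobi polynomials of Heckman and Opdam, for an arbitrary root system and arbitrary non-negative multiplicities. We prove a transplantation theorem: multiplied by the square root of their weight, these polynomials are equivalent in $L^p$, $1<p<\infty$, to the trigonometric system. Then we find the exact range of $p$ for which polyhedral partial sums converge in $L^p$, and we prove convergence almost everywhere. The results apply to Jack polynomials and to zonal expansions on symmetric spaces of compact type of any rank.
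\end{abstract}

\maketitle

\section{Background and main results}\label{s1}

Let $R$ be a crystallographic root system, possibly non-reduced, which spans a Euclidean space $V$ of dimension $N$. We write $R_+$ for a positive subsystem, $W$ for the Weyl group, and $\al^\vee=2\al/|\al|^2$. Fix a lattice $\La\supset R$ such that $\ip{\la}{\al^\vee}\in\Z$ for $\la\in\La$, $\al\in R$, for instance the weight lattice. Let $\La_+$ be the set of its dominant elements and $\La^*$ the dual lattice. The torus $\T=V/2\pi\La^*$ has the Haar probability measure $dx$ and the characters $e^\la(x)=e^{i\ip{\la}{x}}$. For a $W$-invariant function $k:R\to[0,\infty)$ put
$$\delta=\prod_{\al\in R_+}|1-e^\al|^{2k_\al},\qquad \gamma=\sum_{\al\in R_+}k_\al .$$
For a weight $u$ we abbreviate $L^p(\T,u\,dx)$ to $L^p(u)$.

The {\it Jacobi polynomials} $P_\la$, $\la\in\La_+$, are obtained by orthonormalizing the orbit sums $\sum_{\mu\in W\la}e^\mu$ in $L^2(\delta)$ along the dominance order, with positive leading coefficients (see \cite{HS}). To define their non-symmetric version, fix $o\in V$ with $0<\ip{o}{\al^\vee}<1$ for all $\al\in R_+$. For $\la\in\La$, subtract from $e^\la$ its orthogonal projection in $L^2(\delta)$ onto the span of $\{e^\mu:|\mu-o|<|\la-o|\}$, and normalize. The resulting functions $E_\la$ are, up to positive factors, the polynomials of Opdam \cite{Op}. They form an orthonormal basis of $L^2(\delta)$.

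Let $\Pi\subset V$ be a $W$-invariant convex polytope with non-empty interior and rational facets. Thus
$$\Pi=\{v:\ip{v}{\om}\le h_\om\ \text{ for }\om\in\Omega\},\qquad h_\om>0,$$
where $\Omega\subset\La^*$ is the set of primitive outer normals to the facets. We consider the partial sums
$$S_tf=\sum_{\la\in\La\cap t\Pi}\ip{f}{E_\la}_{L^2(\delta)}E_\la,\qquad t>0 .$$
If $f$ is $W$-invariant, then $S_tf=\sum_{\la\in\La_+\cap t\Pi}\ip{f}{P_\la}_{L^2(\delta)}P_\la$ (see Lemma \ref{sym}). Set
$$n(\om)=\sum_{\al\in R_+,\ \ip{\al}{\om}\neq0}k_\al,\qquad n=\max_{\om\in\Omega}n(\om).$$

{\bf Definition.} Let $1<p<\infty$ and $0\ne\xi\in V$. A weight $u$ on $\T$ belongs to $A_p(\xi)$ if, for almost every $x$, the function $s\mapsto u(x+s\xi)$ is a Muckenhoupt $A_p$ weight on $\mathbb R$, with a bound independent of $x$.

Our first result is a transplantation theorem. It includes the case $u=1$.

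\begin{theorem}\label{T1}
Let $1<p<\infty$ and let $u$ be a $W$-invariant weight that belongs to $A_p(\al)$ for every $\al\in R$. Then, for finitely supported sequences $(c_\la)$,
\begin{align}
\Big\|\sum_{\la\in\La}c_\la\delta^{1/2}E_\la\Big\|_{L^p(u)}&\sim\Big\|\sum_{\la\in\La}c_\la e^\la\Big\|_{L^p(u)},\label{tr1}\\
\Big\|\sum_{\la\in\La_+}c_\la\delta^{1/2}P_\la\Big\|_{L^p(u)}&\sim\Big\|\sum_{\la\in\La_+}c_\la e^\la\Big\|_{L^p(u)}.\label{tr2}
\end{align}
\end{theorem}

The right-hand sides do not involve $k$. In particular, the systems $\{\delta^{1/2}E_\la\}$ have the same $L^p(dx)$ multipliers as ordinary Fourier series. The next two theorems concern the convergence of the expansions.

\begin{theorem}\label{T2}
Assume that $k\not\equiv0$ and $1\le p<\infty$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $S_tf\to f$ in $L^p(\delta)$ for every $f\in L^p(\delta)$,
\item $S_tf\to f$ in $L^p(\delta)$ for every $W$-invariant $f\in L^p(\delta)$,
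\item $2-\dfrac1{n+1}<p<2+\dfrac1n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
If $\delta^{1/2}f\in L^q(dx)$ for some $q>1$, then $S_tf\to f$ almost everywhere. For irreducible $R$ this applies to every $f\in L^p(\delta)$ with $p>(N+2\gamma)/(N+\gamma)$.
\end{theorem}

Here are two special cases. For $R=A_{r-1}$ the $P_\la$ are Jack polynomials. If $\Pi$ is the convex hull of a regular $W$-orbit, then $n=k\lfloor r^2/4\rfloor$. Next, let $X=G/K$ be a simply connected symmetric space of compact type, with restricted roots $\Sigma$ of multiplicities $m_\al$. For $R=2\Sigma$, $k_{2\al}=m_\al/2$ and the weight lattice $\La$, the $P_\la$ are the normalized zonal spherical functions, and $\delta\,dx$ is, up to a factor, the radial part of the invariant measure \cite{HS}. Hence polyhedral partial sums converge in norm for all $K$-invariant $f\in L^p(X)$ exactly when
$$\Big|\frac1p-\frac12\Big|<\frac1{2(d_\Pi+1)},\qquad d_\Pi=\max_{\om\in\Omega}\dim \mathrm{Ad}(K)\om .$$
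For irreducible $X$ they converge almost everywhere if $p>2\dim X/(\dim X+\operatorname{rank}X)$.

The scheme of the proof is taken from Preisner \cite{Pr}. There the Riesz kernel of a Laguerre operator is compared with localized kernels of a simpler model, the Bessel operator, and the local results are glued by a partition of unity and a commutator estimate. We carry out the localization in the spectral variable. Near a direction $v_0$ our model is the system $R'$ of roots orthogonal to $v_0$, and the scale of localization is the distance to the remaining root hyperplanes. A commutator estimate shows that the localized operator which sends the polynomials of $R'$ to those of $R$ has a rapidly decaying kernel (Proposition \ref{key}). Summing over the scales gives a Calder\'on--Zygmund operator. Since $R'$ has smaller rank, we can then argue by induction. No asymptotic formula for the polynomials is needed.

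In rank one, and for invariant functions, the three theorems are classical. Transplantation for Jacobi series is due to Askey and Wainger \cite{AW}, Askey \cite{As} and Muckenhoupt \cite{Mu}. The range of mean convergence was found by Pollard \cite{Po} and Newman and Rudin \cite{NR}. For convergence almost everywhere see Gilbert \cite{Gi} and Meaney \cite{Me}; by the latter paper the exponent in Theorem \ref{T3} cannot be lowered in rank one. In higher rank, Stanton \cite{St} and Stanton and Tomas \cite{ST} proved mean convergence for $p$ near $2$, and convergence almost everywhere, for central functions on compact Lie groups. This is the case $k=1$, in which Weyl's character formula is available. More recently, Amri \cite{Am} studied $L^p$ convergence of the non-symmetric expansions of type $A_1$. Langen and R\"osler \cite{LR} obtained $L^p$ bounds for square functions and Riesz transforms for general root systems. To our knowledge, in irreducible systems of rank at least two, mean convergence was not known for any $p\neq2$, apart from special multiplicities for which explicit formulas exist.

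Some ingredients come from elsewhere. The formulas of Section \ref{s21} are versions of the intertwining relations of Cherednik \cite{Ch} and Sahi \cite{Sa} and of the norm formulas in \cite{Op}. For Dunkl translations, decay of kernels is obtained by a related integration by parts in \cite{DH}. Passing from $R$ to $R'$ has an algebraic counterpart in \cite{BE}. We do not treat negative multiplicities or irrational facets, and we do not claim that the exponent in Theorem \ref{T3} is optimal for every $\Pi$.

Section \ref{s2} collects the properties of the polynomials and of the weights. In Section \ref{s3} we state the estimate of the comparison kernel and derive bounds for the comparison operators. The theorems are proved in Section \ref{s4}. The proofs of Propositions \ref{alg} and \ref{key} and of Lemma \ref{sym} are deferred to Section \ref{s5}.

\section{Jacobi polynomials for root subsystems}\label{s2}

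Since we pass to subsystems, from now on $R$ need not span $V$ and may be empty. Its rank is the dimension of its span. We put $\psi_\la=\delta^{1/2}E_\la$. These functions are bounded and form an orthonormal basis of $L^2(dx)$. Operators are first defined on finite linear combinations of basis elements, which are dense in the spaces that we use.

\subsection{Cherednik operators}\label{s21}
The hyperplanes $\{v:\ip{v}{\al^\vee}=l\}$, $\al\in R$, $l\in\Z$, are called {\it walls}. The components of the complement of their union are {\it alcoves}. The definition of $E_\la$ makes sense for a point $o$ of any alcove, and we denote the result by $E_\la^o$. For $\xi\in V$ set
\begin{align}
\la^o&=\la+\frac12\sum_{\al\in R_+}k_\al\sgn\ip{\la-o}{\al}\,\al,\notag\\
Y^o_\xi e^\la&=\ip{\la^o}{\xi}e^\la+\sum_{\al\in R_+}k_\al\ip{\al}{\xi}\sgn\ip{\la-o}{\al}\sum_j e^{\la-j\al},\label{Y}
\end{align}
where $j$ runs over the integers strictly between $0$ and $\ip{\la-o}{\al^\vee}$. Both expressions depend only on the alcove of $o$, and not on the choice of $R_+$. Note that $\la^o-\la$ is bounded. For the point $o$ of Section \ref{s1} we write $\tl$ and $Y_\xi$. Summing a geometric series we get Cherednik's operator
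\begin{equation}\label{Ch}
Y_\xi=-i\partial_\xi+\sum_{\al\in R_+}k_\al\ip{\al}{\xi}\Big(\frac{1}{1-e^{-\al}}(1-s_\al)-\frac12\Big),
\end{equation}
where $s_\al$ is the reflection in $\al^\perp$. We use two facts from \cite[Section 2]{Op}. First, $Y_\xi$ is symmetric on trigonometric polynomials in $L^2(\delta)$. Second, for $\la\in\La_+$ the function $\Sym E_\la$ is a positive multiple of $P_\la$, where $\Sym=|W|^{-1}\sum_{w\in W}w$.

An affine map $g(v)=wv+\nu$, with $w\in W$ and $\nu\in\La$, acts on functions by $gf(x)=e^\nu(x)f(w^{-1}x)$. This action is unitary on $L^2(\delta)$ and $ge^\la=e^{g\la}$. Therefore
\begin{equation}\label{cov}
gE^o_\la=E^{go}_{g\la},\qquad (g\la)^{go}=g(\la^o).
\end{equation}

Let $H$ be a wall that contains a facet of the alcove of $o$. Denote by $s$ the reflection in $H$ and by $a$ the signed distance to $H$, with $a(o)>0$. Put $\kappa=\frac12\sum k_\al|\al|$, the sum being over those $\al\in R_+$ for which $\ip{\cdot}{\al^\vee}$ is a constant integer on $H$.

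\begin{proposition}\label{alg}
\begin{enumerate}[\rm(a)]
\item The $E^o_\la$ form an orthonormal basis of $L^2(\delta)$ and depend only on the alcove of $o$. They satisfy $Y^o_\xi E^o_\la=\ip{\la^o}{\xi}E^o_\la$, and the points $\la^o$ are distinct.
\item If $\la\notin H$, then $\la^{so}=\la^o$, $(s\la)^o=s(\la^o)$, and $a(\la^o)$ has the sign of $a(\la)$. Moreover, $b=\kappa/a(\la^o)$ satisfies $|b|<1$, and
\begin{equation}\label{young}
sE^o_\la=-bE^o_\la+\sqrt{1-b^2}\,E^o_{s\la}.
\end{equation}
\item If $\la\in H$, then $a(\la^o)=-\kappa$ and $sE^o_\la=E^o_\la$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{sym}
Let $\la\in\La_+$. The span of $\{E_\mu:\mu\in W\la\}$ is $W$-invariant, and its invariant elements are the multiples of $P_\la$. Moreover, $\Sym E_\la=D_\la P_\la$ and $\ip{P_\la}{E_\la}_{L^2(\delta)}=D_\la$, where $D_\la>0$ and
\begin{equation}\label{D}
D_\la^2=\frac1{|W\la|}\prod_\al\big(1-b_\al(\tl)\big),\qquad b_\al(v)=\frac{k_\al+2k_{2\al}}{\ip{v}{\al^\vee}} .
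\end{equation}
The product is over the indivisible roots $\al\in R_+$ with $\ip{\la}{\al}>0$, and $k_{2\al}=0$ if $2\al\notin R$. For these roots $\ip{\tl}{\al^\vee}>0$ and $0\le b_\al(\tl)<1$.
\end{lemma}

\subsection{Weights and slices}\label{s22}
We use the standard theory of $A_p$ weights (see \cite{Du}). Let $0\ne\om\in\La^*$ and $u\in A_p(\om)$. Apply the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW} on the circles $x+\mathbb R\om$. It shows that the indicators of the sets $\{\la:\ip{\la}{\om}\le t\}$ are Fourier multipliers of $L^p(u)$, uniformly in $t$. By summation by parts, so is every bounded monotone function of $\ip{\la}{\om}$.

If $u\in A_p(\om)$ for all $\om$ in a subset of $\La^*$ that spans $V$, then $u\in A_p(\T)$. Indeed, the Hardy--Littlewood maximal operator is dominated by a composition of directional ones.

Let $V_1$ be a $W$-invariant subspace spanned by elements of $\La^*$, and let $\pi$ be the orthogonal projection onto it. Each root lies in $V_1$ or is orthogonal to $V_1$. The data $(V_1,R\cap V_1,\pi\La,k)$ define functions $\psi^1_\mu$ on the subtorus $\T_1=V_1/2\pi(\La^*\cap V_1)$. For $x_0\perp V_1$ and $x\in V_1$ we have
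\begin{equation}\label{slice}
\psi_\la(x_0+x)=C_\la(x_0)\,\psi^1_{\pi\la}(x),\qquad\text{with } C_\la(x_0)=e^{i\ip{\la}{x_0}}\text{ if }R\subset V_1 .
\end{equation}
To see this, note that $\delta$ factorizes. By \eqref{Y}, for $\xi\in V_1$ restriction to $x_0+V_1$ intertwines $Y_\xi$ with the corresponding operator on $\T_1$. Now use Proposition \ref{alg}(a). If $R\subset V_1$, then $Y_\xi=-i\partial_\xi$ for $\xi\perp V_1$, and comparing norms and leading coefficients gives $C_\la$.

If $u$ is $W$-invariant, then $u(x_0+\cdot)$ is invariant under the Weyl group of $R\cap V_1$. On almost every slice it inherits the conditions $A_p(\xi)$, $\xi\in V_1$. So, by Fubini's theorem, an operator that acts slice by slice may be estimated on $\T_1$. For this reason we keep track of uniformity: in the operator bounds below, constants depend on $u$ only through its $A_p$ bounds.

\section{The comparison kernel}\label{s3}

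We write $|x|$ for the distance from $x$ to $0$ in $\T$, and $d(x,y)=\min_{w\in W}|wx-y|$. For $L\ge1$ define the auxiliary weight
$$\delta_L=\prod_{\al\in R_+}\big(L^{-1}+|1-e^\al|\big)^{2k_\al}\ge\delta .$$
It is $W$-invariant, and
\begin{equation}\label{mod}
\delta_L(x)\le C(1+Ld(x,y))^{2\gamma}\delta_L(y).
\end{equation}
A trigonometric polynomial $f$ with frequencies of size $O(L)$ is reproduced by convolution with a periodized Schwartz function of scale $1/L$. Hence, for every $M$,
\begin{equation}\label{bern}
|\nabla f(x)|\le C_ML\sup_y|f(y)|(1+L|x-y|)^{-M}.
\end{equation}

Given $v_0\in V$, put
$$R'=R\cap v_0^\perp,\qquad U=U(v_0)=\{v:\ip{\beta}{v}\ip{\beta}{v_0}>0\text{ for all }\beta\in R\setminus R'\}.$$
Objects attached to $(V,R',\La,k)$ will carry a prime. The set $U$ is an open cone, invariant under $W'$, which contains $v_0$. Unless $v_0\perp R$, the rank of $R'$ is smaller than that of $R$. For a compactly supported function $m$ on $V$ let
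$$K_m(x,y)=\sum_{\la\in\La}m(\tl)E_\la(x)\overline{E'_\la(y)},\qquad J_mf(x)=\int_\T K_m(x,y)f(y)\delta'(y)\,dy .$$
The whole paper rests on the following estimate.

\begin{proposition}\label{key}
Let $\mathcal B$ be a bounded subset of $C_c^\infty(U)$ and let $M\geq0$. If $L\ge1$ and $m(L\,\cdot)\in\mathcal B$, then
\begin{equation}\label{keyest}
|K_m(x,y)|\le C_{\mathcal B,M}\,\frac{L^N(1+Ld(x,y))^{-M}}{\delta_L(x)^{1/2}\,\delta'_L(y)^{1/2}} .
\end{equation}
\end{proposition}

By a {\it cutoff in $U$} we mean a real function $m\in C^\infty(V)$ that vanishes near $0$, is homogeneous of degree $0$ outside a ball, and is supported in a closed cone contained in $U\cup\{0\}$. For such $m$ define
$$\JJ_m\psi'_\la=m(\tl)\psi_\la,\qquad\text{so that}\qquad \JJ_m^*\psi_\la=m(\tl)\psi'_\la .$$

\begin{lemma}\label{CZ}
If $1<p<\infty$ and $u\in A_p(\T)$ is $W$-invariant, then $\JJ_m$ and $\JJ_m^*$ are bounded on $L^p(u)$.
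\end{lemma}

\begin{proof}
Write $m=\sum_Lm_L$, $L=1,2,4,\dots$, using a smooth dyadic partition of unity. It is enough to bound, uniformly, the operators $T$ that correspond to finite partial sums. They are uniformly bounded on $L^2(dx)$, by orthonormality. The kernel $\mathcal K$ of $T$ is the sum of the kernels $\mathcal K_L=\delta(x)^{1/2}K_{m_L}(x,y)\delta'(y)^{1/2}$.

Let $\varepsilon$ be the minimum of $1$ and the positive values of $k$. If $L|x-x'|\le1$, then
$$|\delta(x)^{1/2}-\delta(x')^{1/2}|\le C(L|x-x'|)^\varepsilon\delta_L(x)^{1/2}.$$
By \eqref{mod} and \eqref{bern}, the gradient of $K_{m_L}$ obeys \eqref{keyest} with an additional factor $L$. Thus, for $2|x-x'|\le d(x,y)$,
$$|\mathcal K_L(x,y)-\mathcal K_L(x',y)|\le C(L|x-x'|)^\varepsilon L^N(1+Ld(x,y))^{-N-2}.$$
When $L|x-x'|>1$ this follows from \eqref{keyest} alone. Summation over $L$ gives
\begin{equation}\label{holder}
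|\mathcal K(x,y)-\mathcal K(x',y)|\le C|x-x'|^\varepsilon d(x,y)^{-N-\varepsilon}.
\end{equation}
The kernel of $T^*$ satisfies the same bound, for the same reasons.

Suppose that $T$ is bounded on $L^q(dx)$. Given a ball $B$, split $f$ into its part on $\bigcup_ww(2B)$ and the rest. Use the $L^q$ bound for the first part and \eqref{holder} for the second. This gives
$$\mathcal M^\#(Tf)(x)+\Big|\int_\T Tf\Big|\le C\sum_{w\in W}\big(\mathcal M|f|^q\big)^{1/q}(wx),$$
where $\mathcal M$ and $\mathcal M^\#$ are the Hardy--Littlewood and the sharp maximal operators. For $q=2$, the Fefferman--Stein inequality shows that $T$ and $T^*$ are bounded on $L^r(dx)$ for $2<r<\infty$. By duality they are bounded for all $1<r<\infty$. Finally, choose $q>1$ with $u\in A_{p/q}(\T)$, and apply the weighted Fefferman--Stein inequality and the invariance of $u$.
\end{proof}

For $R=\emptyset$ the lemma says that every cutoff is a Fourier multiplier of $L^p(u)$. We shall also use the fact that an operator $f\mapsto(\int fg_1\,dx)g_2$, with $g_1,g_2$ bounded, is bounded on $L^p(u)$ for $u\in A_p(\T)$. A bounded combination of a fixed finite family of such operators will be called an {\it error term}.

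\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{s4}

\subsection{Proof of Theorem \ref{T1}}
Let $\TT_Re^\la=\psi_\la$. We show by induction on the rank that $\TT_R$ and $\TT_R^{-1}$ are bounded on $L^p(u)$, whether or not $R$ spans $V$. In rank zero $\TT_R$ is the identity. In positive rank, \eqref{slice} with $V_1=\operatorname{span}R$ allows us to assume that $R$ spans $V$. Then $u\in A_p(\T)$.

Cover the unit sphere by finitely many cones $U(v_j)$, $v_j\ne0$. The systems $R_j=R\cap v_j^\perp$ have smaller rank. Choose cutoffs $\chi_j$ and $m_j$ in $U(v_j)$ such that, outside a ball, $\sum_j\chi_j=1$ and $m_j=1$ on a conic neighbourhood of $\supp\chi_j$. Since $\tl-\la$ is bounded, we have $\sum_jm_j(\tl)\chi_j(\la)=1$ for all but finitely many $\la$. Let $X_je^\la=\chi_j(\la)e^\la$. Up to error terms,
$$\TT_R=\sum_j\JJ_{m_j}\TT_{R_j}X_j,\qquad \TT_R^{-1}=\sum_jX_j\TT_{R_j}^{-1}\JJ_{m_j}^* .$$
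All the factors are bounded, by Lemma \ref{CZ} and the inductive hypothesis. This proves \eqref{tr1}.

Next, let $\theta(\la)=D_\la^{-1}$ on $\La_+$ and $\theta=0$ elsewhere. We claim that $\theta$ is a Fourier multiplier of $L^p(u)$. Split $\La_+$ into finitely many faces, according to which simple roots are orthogonal to $\la$. The indicator of a face is a product of indicators of half-spaces with normals $\pm\al^\vee$. On each face $\tl-\la$ and $|W\la|$ are constant. Hence, by \eqref{D}, $\theta$ agrees there with a product of bounded monotone functions of the integers $\ip{\la}{\al^\vee}$. The claim follows from Section \ref{s22}.

Let $F=\sum_{\La_+}c_\la\delta^{1/2}P_\la$ and $g=\sum_{\La_+}c_\la e^\la$, and let $\Theta$ be the operator with multiplier $\theta$. By Lemma \ref{sym},
$$F=\Sym\TT_R\Theta g,\qquad g=\Theta\TT_R^{-1}F .$$
This proves \eqref{tr2}. \qed

\subsection{Proof of Theorem \ref{T2}}
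Theorem \ref{T1} requires a condition in the directions of all roots, and so it does not always give the full range of $p$. We run the induction once more, using only the direction of a facet.

\begin{lemma}\label{half}
Let $1<p<\infty$, $0\ne\om\in\La^*$, and let $u\in A_p(\om)$ be $W$-invariant. Define $Q^R_t\psi_\la=\psi_\la$ if $\ip{\la}{\om}\le t$, and $Q_t^R\psi_\la=0$ otherwise. Then the operators $Q^R_t$, $t\in\mathbb R$, are uniformly bounded on $L^p(u)$.
\end{lemma}

\begin{proof}
In rank zero this was noted in Section \ref{s22}. In general, apply \eqref{slice} with $V_1=\operatorname{span}W\om$. The rank does not increase, so we may assume that $W\om$ spans $V$ and $R\neq\emptyset$. By invariance, $u\in A_p(w\om)$ for all $w\in W$. Thus $u\in A_p(\T)$. Also, $R^\perp$ is spanned by $\om_0=|W|^{-1}\sum_ww\om$.

If $\om_0\ne0$, there is $\mu\in\La\cap R^\perp$ with $\ip{\mu}{\om}\neq0$; a suitable sum $\sum_ww\la$ will do. By \eqref{cov}, $\psi_{\la+\mu}=e^\mu\psi_\la$. Conjugating by powers of $e^\mu$, we may assume in this case that $|t|\le C$.

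Choose finitely many cutoffs $m_j$ in cones $U(v_j)$, $v_j\neq0$, with $\sum_jm_j^2=1$ outside a ball. If $v_j\perp R$, then $v_j$ is a multiple of $\om_0$, and we take $m_j$ supported in a narrow cone around $v_j$ on which $|\ip{v}{\om}|\ge c|v|$. With $R_j=R\cap v_j^\perp$ we have, up to an error term,
$$Q^R_t=\sum_j\JJ_{m_j}Q_t^{R_j}\JJ_{m_j}^* .$$
If $R_j\ne R$, the $j$-th summand is bounded by Lemma \ref{CZ} and the inductive hypothesis. Suppose that $R_j=R$. Then $|t|\le C$, so outside a fixed finite set the inequality $\ip{\la}{\om}\le t$ holds either for all $\la$ with $m_j(\tl)\neq0$ or for none of them. Up to an error term, the summand is $\JJ_{m_j}\JJ_{m_j}^*$ or $0$.
\end{proof}

{\bf (iii)$\Rightarrow$(i).} Let $u=\delta^{1-p/2}$, so that $\|f\|_{L^p(\delta)}=\|\delta^{1/2}f\|_{L^p(u)}$. Fix $\om\in\Omega$. If $n(\om)=0$, then $u$ is constant on almost every line in the direction $\om$. Otherwise it is there a constant times a weighted geometric mean of translates and dilates of $|1-e^{is}|^{n(\om)(2-p)}$. By (iii) we have $-1<n(\om)(2-p)<p-1$, so the latter function is an $A_p$ weight. H\"older's inequality gives $u\in A_p(\om)$. The operator $\delta^{1/2}S_t\delta^{-1/2}$ is the product, over $\om\in\Omega$, of projections as in Lemma \ref{half}. Hence the $S_t$ are uniformly bounded on $L^p(\delta)$, and (i) follows by density.

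Clearly (i) implies (ii).

{\bf (ii)$\Rightarrow$(iii).} Since $\Omega$ spans $V$, we have $n>0$. Put $p=2-1/(n+1)$. By the Banach--Steinhaus theorem, duality and interpolation with $L^2$, it suffices to show that the $S_t$ are not uniformly bounded on the invariant functions in $L^p(\delta)$. As in \cite{NR}, we test the difference of two nearby partial sums.

Choose $\om\in\Omega$ with $n(\om)=n$. Take a point $v_0$ in the relative interior of the corresponding facet, orthogonal to no root. After applying an element of $W$ we may assume that $v_0$ is dominant. Then $R'=\emptyset$ and $U$ is the open dominant chamber. Let $B_r$ be the ball of radius $r$ about $v_0$. Fix $r$ so small that $\overline{B_{3r}}\subset U$ and that $\Pi$ is given in $B_{3r}$ by the single inequality $\ip{v}{\om}\le h_\om$.

For large $t$ and $g=\sum_{\la\in tB_r}c_\la e^\la$ put $\Phi g=\sum c_\la P_\la$ and $u_t=\delta_t^{1-p/2}$. We claim that
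\begin{equation}\label{one}
\|\Phi g\|_{L^p(\delta)}\sim\|g\|_{L^p(u_t)} .
\end{equation}
Take $\phi\in C_c^\infty(B_{3r})$ equal to $1$ on $B_{2r}$, and let
$$m(v)=\phi(v/t)\,|W|^{1/2}\prod_\al(1-b_\al(v))^{-1/2},$$
the product being over the indivisible positive roots. By Lemma \ref{sym}, $\Phi g=\Sym J_mg$ and $g=J_m^*\Phi g$. Let $I_t$ be the operator with kernel $t^N(1+td(x,y))^{-N-1}$. It is bounded on $L^p(dx)$ uniformly in $t$. Proposition \ref{key} with $L=t$, together with \eqref{mod} and $\delta\le\delta_t$, gives
$$\delta^{1/p}|J_mg|\le CI_t\big(u_t^{1/p}|g|\big),\qquad u_t^{1/p}|J_m^*F|\le CI_t\big(\delta^{1/p}|F|\big).$$
This proves \eqref{one}.

Now let $t=j/h_\om$ and $t'=(j-1)/h_\om$, where $j$ is a large integer. Since $\om$ is primitive, there is $\la_0\in\La$ with $\ip{\la_0}{\om}=j$ and $|\la_0-tv_0|\le C$. If the frequencies of $g$ have size at most $rt/2$, then
$$(S_t-S_{t'})\Phi(e^{\la_0}g)=\Phi(e^{\la_0}\mathcal Ag),\qquad \mathcal Ag(x)=\frac1{2\pi}\int_0^{2\pi}g(x+s\om)\,ds .$$
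In view of \eqref{one}, it remains to find such $g$ with $\|\mathcal Ag\|_{L^p(u_t)}/\|g\|_{L^p(u_t)}\to\infty$.

Let $F_t$ be the periodization of $t^Nf_0(t\,\cdot)$. Here $f_0\ge0$ is a Schwartz function with $f_0(0)>0$, whose Fourier transform is supported in the ball of radius $r/2$ about $0$. Fix a small $s_0>0$. Since $n(2-p)=p-1$, we have
$$u_t(s\om)\sim\tau\,(t^{-1}+|s|)^{p-1}\quad\text{for }|s|\le s_0,\qquad\text{where }\tau=t^{-(2-p)(\gamma-n)} .$$
Set
$$g(x)=\int_{|s|\le s_0}(t^{-1}+|s|)^{-1}F_t(x-s\om)\,ds .$$
We have $\int_{|s|\le s_0}F_t(x-s\om)\,ds\le Ct^{N-1}$. By \eqref{mod}, also $\int F_t(x-s\om)u_t(x)\,dx\le Cu_t(s\om)$. H\"older's inequality now yields
$$\|g\|^p_{L^p(u_t)}\le Ct^{(N-1)(p-1)}\tau\log t .$$
On the other hand, $\mathcal Ag\ge c\,(\log t)\,\mathcal AF_t$. The $1/t$-neighbourhood of the segment $\{s\om:s_0/2\le s\le s_0\}$ has measure comparable to $t^{1-N}$. On this set $u_t\sim\tau$, and the integral of $\mathcal AF_t$ over it is at least $c$. Therefore
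$$\|\mathcal Ag\|^p_{L^p(u_t)}\ge c\,t^{(N-1)(p-1)}\tau(\log t)^p .$$
Since $p>1$, the quotient tends to infinity. \qed

\subsection{Proof of Theorem \ref{T3}}
We may assume that $q<\infty$. Let $\chi\in C^\infty(\T)$ be supported in the open set where $e^\al\ne1$ for all $\al\in R$. On this set \eqref{Ch} gives
$$\delta^{1/2}Y_\xi\delta^{-1/2}=-i\partial_\xi-\sum_{\al\in R_+}k_\al\ip{\al}{\xi}(1-e^{-\al})^{-1}s_\al .$$
With $\chi_\al=(\chi/(1-e^{-\al}))\circ s_\al$, the Fourier coefficients therefore satisfy
$$\ip{\mu-\tl}{\xi}\,\widehat{\chi\psi_\la}(\mu)=-i\,\widehat{(\partial_\xi\chi)\psi_\la}(\mu)+\sum_{\al\in R_+}k_\al\ip{\al}{\xi}\,\widehat{\chi_\al\psi_\la}(s_\al\mu).$$
The functions $\partial_\xi\chi$ and $\chi_\al$ are of the same type as $\chi$. Iterating, and using $\|\psi_\la\|_{L^2(dx)}=1$, we get
\begin{equation}\label{dec}
|\widehat{\chi\psi_\la}(\mu)|\le C_M\big(1+\min_{w\in W}|\mu-w\la|\big)^{-M}.
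\end{equation}

For $\la,\mu\in\La$ there is exactly one $w\in W$ such that $w(\la-o)$ and $\mu-o$ lie in the same open Weyl chamber. Since $|\ip{o}{\al^\vee}|<1$ for all roots, $w\la$ and $\mu$ lie in the closure of that chamber. Hence this $w$ realizes the minimum in \eqref{dec}. For $w\in W$ and $\nu\in\La$, let $\sigma_{w,\nu}(\la)=\widehat{\chi\psi_\la}(w\la+\nu)$ if $w$ is the element attached to the pair $(\la,w\la+\nu)$, and $\sigma_{w,\nu}(\la)=0$ otherwise. Then
\begin{equation}\label{exp}
\chi\psi_\la=\sum_{w,\nu}\sigma_{w,\nu}(\la)e^{w\la+\nu},\qquad|\sigma_{w,\nu}(\la)|\le C_M(1+|\nu|)^{-M}.
\end{equation}

Let $1<r<\infty$. By Theorem \ref{T1}, the operators $g\mapsto w^{-1}(e^{-\nu}\chi\TT_Rg)$ are bounded on $L^r(dx)$, uniformly in $w$ and $\nu$. Averaging their conjugates by translations gives the Fourier multipliers $\la\mapsto\widehat{\chi\psi_\la}(w\la+\nu)$. The chamber condition defines a disjoint union of $|W|$ sets, each an intersection of at most $2|R_+|$ half-spaces with root normals. So the $\sigma_{w,\nu}$ are uniformly bounded multipliers of $L^r(dx)$. Interpolating with the $L^2$ bound in \eqref{exp}, we see that their norms on $L^q(dx)$ are $O((1+|\nu|)^{-N-1})$.

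The polyhedral form of the Carleson--Hunt theorem \cite{Fe} states that
$$\Big\|\sup_{t>0}\Big|\sum_{\la\in t\Pi}\widehat g(\la)e^\la\Big|\Big\|_{L^q(dx)}\le C\|g\|_{L^q(dx)} .$$
Apply it to each term of \eqref{exp} and sum over $w$ and $\nu$. Together with \eqref{tr1} this gives
$$\Big\|\chi\sup_{t>0}\Big|\sum_{\la\in t\Pi}c_\la\psi_\la\Big|\Big\|_{L^q(dx)}\le C\Big\|\sum c_\la e^\la\Big\|_{L^q(dx)}\le C\Big\|\sum c_\la\psi_\la\Big\|_{L^q(dx)} .$$
The span of the $\psi_\la$ is dense in $L^q(dx)$ and $\chi$ is arbitrary, so the first assertion follows.

Let $R$ be irreducible and $\gamma>0$; the case $\gamma=0$ is immediate. Each $W$-orbit of roots contains a basis of $V$. Averaging over the $W$-translates of these bases, we write $\delta$ as a weighted geometric mean of functions $\prod_{\al\in B}|1-e^\al|^{2\gamma/N}$, where $B\subset R$ is a basis. By H\"older's inequality, $\delta^{-\eta}$ is integrable whenever $2\eta\gamma<N$. We may assume that $p<2$. The condition on $p$ means that $2\gamma p'(1/p-1/2)<N$. Thus $\delta^{1/2-1/p}\in L^r(dx)$ for some $r>p'$, and $\delta^{1/2}f=\delta^{1/2-1/p}\cdot\delta^{1/p}f$ belongs to $L^q(dx)$ for some $q>1$. \qed

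\section{Auxiliary estimates}\label{s5}

\subsection{Proof of Proposition \ref{alg}}
Let $\mathbf n=\nabla a$. We first show that
\begin{equation}\label{cross}
Y^{so}_\xi=Y^o_\xi+2\kappa\ip{\mathbf n}{\xi}\,s .
\end{equation}
Only the wall $H$ separates $o$ from $so$. So only the roots that occur in the definition of $\kappa$ contribute to the difference. Take such a root $\al$, with the sign for which $\ip{\al}{\mathbf n}>0$, and write $s\la=\la-l\al$. When $o$ is replaced by $so$, the number $\ip{\la-o}{\al^\vee}$ moves from $(l-1,l)$ to $(l,l+1)$. If $l>0$, the term $j=l$ appears in \eqref{Y}, with sign $+$. If $l<0$, the term $j=l$, which had sign $-$, disappears. If $l=0$, the point $\la^o$ increases by $k_\al\al$. In all cases the change is $k_\al\ip{\al}{\xi}e^{s\la}$, which proves \eqref{cross}.

(a) The operator $s$ is a unitary involution, and any two alcoves are joined by a chain of adjacent ones. By \eqref{cross}, all $Y^o_\xi$ are therefore symmetric. In \eqref{Y} we have
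$$|\la-j\al-o|^2-|\la-o|^2=|\al|^2j\big(j-\ip{\la-o}{\al^\vee}\big)<0 .$$
Hence $Y^o_\xi$ preserves the span of $\{e^\mu:|\mu-o|<|\la-o|\}$, and also this span enlarged by $e^\la$. By symmetry, $E^o_\la$ is an eigenfunction with eigenvalue $\ip{\la^o}{\xi}$. Since the sign function is monotone,
\begin{equation}\label{mono}
\ip{\la^o-\mu^o}{\la-\mu}\ge|\la-\mu|^2 .
\end{equation}
Thus the $\la^o$ are distinct and the $E^o_\la$ are orthogonal. By triangularity they span the trigonometric polynomials. So $E_\la^o$ is the only normalized joint eigenfunction with eigenvalue $\la^o$ and a positive coefficient at $e^\la$. This description depends only on the alcove.

For (b) and (c) write $E=E^o_\la$. By \eqref{cov}, $sE=E^{so}_{s\la}$ is an eigenfunction of $Y^{so}_\xi$ with eigenvalue $\ip{s(\la^o)}{\xi}$. Then \eqref{cross} gives
\begin{equation}\label{sE}
Y^o_\xi\,sE=\ip{s(\la^o)}{\xi}\,sE-2\kappa\ip{\mathbf n}{\xi}E .
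\end{equation}

(b) For $\la\notin H$ no sign in the definition of $\la^o$ changes, so $\la^{so}=\la^o$. By \eqref{cov}, $(s\la)^o=s(\la^o)$. Taking $\mu=s\la$ in \eqref{mono} we get $a(\la^o)a(\la)>0$. Since $\la^o-s(\la^o)=2a(\la^o)\mathbf n$, formula \eqref{sE} shows that $sE+bE$ is a joint eigenfunction with eigenvalue $(s\la)^o$. Hence $sE+bE=cE^o_{s\la}$ for some $c$.

If $a(\la)>0$, then $|s\la-o|>|\la-o|$. So $e^{s\la}$ does not occur in $E$, while it occurs in $sE$ with a positive coefficient. Thus $c>0$, and $b^2+c^2=1$ because $s$ is unitary. This is \eqref{young}. Applying $s$ to it gives \eqref{young} for $s\la$.

(c) For $\la\in H$ we have $s(\la^o)=\la^{so}=\la^o+2\kappa\mathbf n$, that is, $a(\la^o)=-\kappa$. If $\kappa>0$, pairing \eqref{sE} with $E$ gives $\ip{sE}{E}=1$, whence $sE=E$. If $\kappa=0$, then $Y^{so}_\xi=Y^o_\xi$, and $sE=E^{so}_\la=E$. \qed

\subsection{Proof of Lemma \ref{sym}}
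We apply Proposition \ref{alg} to the simple reflections, for which $b=b_\al(\tl)$. It shows that the span in question is $W$-invariant, and that $E_\la$ is fixed by the stabilizer $W_\la$. The span contains $P_\la$, which is a positive multiple of $\Sym E_\la$. It is orthogonal to all the other $P_\mu$. This proves everything up to the value of $D_\la=\|\Sym E_\la\|$ and the bounds on $b_\al$.

Write
$$F=\sum_{w\in W/W_\la}wE_\la=\sum_{\mu\in W\la}f_\mu E_\mu,\qquad\text{so that}\qquad f_\la=|W\la|D_\la^2 .$$
Let $w_*=s_l\cdots s_1$ be a reduced expression of the shortest element that takes $\la$ to the antidominant point $\la_*$ of its orbit. Follow the chain $\la,s_1\la,\dots,\la_*$. By Proposition \ref{alg}(b), the numbers $b_1,\dots,b_l$ met in \eqref{young} are the $b_\al(\tl)$, where $\al$ runs over the inversions of $w_*$. These are exactly the roots in \eqref{D}. Moreover, the denominators are positive and $0\le b_i<1$. Put $c_i=(1-b_i^2)^{1/2}$.

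Since $s_iF=F$, formula \eqref{young} gives $f_{\la_*}=f_\la\prod_i(1+b_i)/c_i$. On the other hand, all minimal coset representatives other than $w_*$ are shorter than $w_*$. So only $w_*E_\la$ contains $E_{\la_*}$, and $f_{\la_*}=\prod_ic_i$. Hence $f_\la=\prod_i(1-b_i)$. \qed

\subsection{Proof of Proposition \ref{key}}
We call $m$ a {\it symbol} if $m(L\,\cdot)$ lies in a bounded subset of $C^\infty_c(U)$. This subset may be enlarged from one step to the next, in a way that does not depend on $L$.

{\bf Step 1: the case $M=0$.} Let $f\neq0$ be a trigonometric polynomial with frequencies of size $O(L)$, and let $|f|^2\delta_L$ attain its maximum at $x_0$. By \eqref{mod},
$$|f(y)|\le C|f(x_0)|(1+L|y-x_0|)^\gamma .$$
By \eqref{bern}, $|f|\ge|f(x_0)|/2$ on a ball of radius $c/L$ about $x_0$. On at least half of this ball we have $\delta\ge c'\delta_L(x_0)$. Therefore $|f|^2\delta_L\le CL^N\|f\|^2_{L^2(\delta)}$ everywhere. Taking the supremum over $f$ gives
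$$\sum_{|\la|\le C_1L}|E_\la(x)|^2\le CL^N\delta_L(x)^{-1}.$$
The same holds for $R'$, and the Cauchy--Schwarz inequality yields \eqref{keyest} with $M=0$. This also settles all $M$ when $L$ is bounded. From now on $L$ is large.

{\bf Step 2: crossing a wall.} For a point $o$ of any alcove of $R$ define $J^o_m$ by $J_m^oE'^{\,o}_\la=m(\la^o)E^o_\la$. Let $H,s,a,\kappa$ be as in Section \ref{s21}. We claim that for every symbol $m$ there are symbols $m_1,m_2$ with
\begin{equation}\label{step}
J^{so}_m=J^o_m+L^{-1}\big(J^o_{m_1}+sJ^o_{m_2}\big).
\end{equation}

{\bf Case 1:} {\it the roots normal to $H$ are not in $R'$.}
Then $o$ and $so$ lie in the same alcove of $R'$, so $E'^{\,so}_\la=E'^{\,o}_\la$. On $\supp m$ we have $|a|\ge cL$. Hence only points $\la\notin H$ contribute to either side, and for them $\la^{so}=\la^o$. By \eqref{cov} and \eqref{young},
$$E^{so}_\la=sE^o_{s\la}=(1-b^2)^{-1/2}\big(E^o_\la+b\,sE^o_\la\big),\qquad b=\kappa/a(\la^o).$$
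So \eqref{step} holds with
$$m_1=Lm\big((1-\kappa^2/a^2)^{-1/2}-1\big),\qquad m_2=Lm\,(\kappa/a)(1-\kappa^2/a^2)^{-1/2}.$$

{\bf Case 2:} {\it the roots normal to $H$ are in $R'$.}
Then $H$ also contains a facet of the alcove of $R'$ in which $o$ lies, and $\kappa$ is the same for both systems. Since $U$ is $W'$-invariant, $m\circ s$ is a symbol. Put $m_0=\kappa\,(m-m\circ s)/a$. The formula
$$m_0(v)=2\kappa\int_0^1\partial_{\mathbf n}m\big(v-2\vartheta a(v)\mathbf n\big)\,d\vartheta$$
shows that $Lm_0$ is a symbol too. We verify that
\begin{equation}\label{comm}
J^o_{m\circ s}\,s-sJ^o_m=J^o_{m_0}
\end{equation}
by applying both sides to $E'^{\,o}_\la$.

Let $\la\notin H$. If $m(\la^o)=m(s(\la^o))=0$, both sides vanish. Otherwise $\la/L$ lies in a compact subset of $U$. Then $\sgn\ip{\la-o}{\beta}=\sgn\ip{v_0}{\beta}$ for all $\beta\in R\setminus R'$. Consequently the points $\la^o$ for $R$ and for $R'$ differ by
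$$\frac12\sum_{\beta\in R,\ \ip{\beta}{v_0}>0}k_\beta\beta .$$
This vector is fixed by $W'$, so it is parallel to $H$. Thus \eqref{young} holds for $R$ and for $R'$ with the same number $b$. The terms with $E^o_{s\la}$ cancel, and the left-hand side of \eqref{comm} gives
$$b\,\big(m(\la^o)-m(s(\la^o))\big)E^o_\la=m_0(\la^o)E^o_\la .$$
If $\la\in H$, the left-hand side gives $\big(m(s(\la^o))-m(\la^o)\big)E^o_\la$, by Proposition \ref{alg}(c). This is again $m_0(\la^o)E^o_\la$, because $a(\la^o)=-\kappa$; for $\kappa=0$ both expressions vanish. So \eqref{comm} holds.

By \eqref{cov}, $J^{so}_m=sJ^o_{m\circ s}s$. Hence $J^{so}_m=J^o_m+sJ^o_{m_0}$, which proves \eqref{step}.

{\bf Step 3: the commutator with a character.} Return to the point $o$ of Section \ref{s1} and fix $\mu\in\La$. By \eqref{cov},
$$e^\mu J_me^{-\mu}=J^{o+\mu}_{m(\cdot-\mu)},$$
and $L(m(\cdot-\mu)-m)$ is a symbol. Join the alcoves of $o$ and $o+\mu$ by a fixed chain of adjacent alcoves, and apply \eqref{step} repeatedly along it. We obtain
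$$e^\mu J_me^{-\mu}=J_m+L^{-1}\sum_ggJ_{m_g},$$
where the $m_g$ are symbols and $g$ runs over a fixed finite set of affine maps $v\mapsto w_gv+\nu_g$. In terms of kernels this gives
$$L\,|e^\mu(x-y)-1|\,|K_m(x,y)|\le\sum_g|K_{m_g}(w_g^{-1}x,y)| .$$
Let $\mu$ run over a basis of $\La$. Then $\sum_\mu|e^\mu(x-y)-1|\ge c|x-y|\ge c\,d(x,y)$. The right-hand side of \eqref{keyest} is $W$-invariant in $x$. Therefore \eqref{keyest} with exponent $M$, for all symbols, implies \eqref{keyest} with exponent $M+1$. Together with Step 1 this completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Am} B. Amri, \emph{$L^p$-convergence of Fourier--Heckman--Opdam expansions}, arXiv:2601.08582.

\bibitem{As} R. Askey, \emph{A transplantation theorem for Jacobi series}, Illinois J. Math. 13 (1969), 583--590.

\bibitem{AW} R. Askey and S. Wainger, \emph{A transplantation theorem between ultraspherical series}, Illinois J. Math. 10 (1966), 322--344.

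\bibitem{BE} R. Bezrukavnikov and P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), 397--425.

\bibitem{Ch} I. Cherednik, \emph{Intertwining operators of double affine Hecke algebras}, Selecta Math. 3 (1997), 459--495.

\bibitem{Du} J. Duoandikoetxea, \emph{Fourier Analysis}, Amer. Math. Soc., 2001.

\bibitem{DH} J. Dziuba\'nski and A. Hejna, \emph{Remarks on Dunkl translations of non-radial kernels}, arXiv:2211.02518.

\bibitem{Fe} C. Fefferman, \emph{On the convergence of multiple Fourier series}, Bull. Amer. Math. Soc. 77 (1971), 744--745.

\bibitem{Gi} J. E. Gilbert, \emph{Maximal theorems for some orthogonal series I}, Trans. Amer. Math. Soc. 145 (1969), 495--515.

\bibitem{HS} G. Heckman and H. Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}, Academic Press, 1994.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.

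\bibitem{LR} L. Langen and M. R\"osler, \emph{Littlewood--Paley theory for orthogonal expansions associated with root systems}, arXiv:2609.12722.

\bibitem{Me} C. Meaney, \emph{Divergent Jacobi polynomial series}, Proc. Amer. Math. Soc. 87 (1983), 459--462.

\bibitem{Mu} B. Muckenhoupt, \emph{Transplantation theorems and multiplier theorems for Jacobi series}, Mem. Amer. Math. Soc. 64 (1986), no. 356.

\bibitem{NR} J. Newman and W. Rudin, \emph{Mean convergence of orthogonal series}, Proc. Amer. Math. Soc. 3 (1952), 219--222.

\bibitem{Op} E. M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995), 75--121.

\bibitem{Po} H. Pollard, \emph{The mean convergence of orthogonal series III}, Duke Math. J. 16 (1949), 189--191.

\bibitem{Pr} M. Preisner, \emph{Riesz transform characterization of $H^1$ spaces associated with certain Laguerre expansions}, arXiv:1002.3319.

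\bibitem{Sa} S. Sahi, \emph{A new formula for weight multiplicities and characters}, Duke Math. J. 101 (2000), 77--84.

\bibitem{St} R. J. Stanton, \emph{Mean convergence of Fourier series on compact Lie groups}, Trans. Amer. Math. Soc. 218 (1976), 61--87.

\bibitem{ST} R. J. Stanton and P. A. Tomas, \emph{Polyhedral summability of Fourier series on compact Lie groups}, Amer. J. Math. 100 (1978), 477--493.

\end{thebibliography}

\end{document}
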